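\documentclass[11pt]{amsart}
\usepackage[T1]{fontenc}
\usepackage[margin=1.2in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newcommand{\Scal}{\operatorname{Scal}}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\title[A short proof of Betti number vanishing under Yau's pinching]
{A short proof that Yau's pinching condition\\
forces the Betti numbers to vanish}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Li, Matinpour and Petersen, and independently Zhang, proved that a closed
Riemannian $n$-manifold with $\sec>\Scal/(n(n+2))$ has no real cohomology in
degrees $1,\dots,n-1$. We give a one-page proof from the Bochner formula.
Contracting a form with a unit vector cannot increase its norm. We weight this
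inequality by the eigenvalues of the Jacobi operator of a vector $u$, and
average over $u$. The same argument gives the vanishing theorems for
intermediate Ricci curvature.
\end{abstract}

\maketitle

\section{Introduction}

We give a new proof of the following theorem \cite[Theorem 1.1]{LMP}.

\begin{theorem}[Li--Matinpour--Petersen]\label{main}
Let $M$ be a closed connected Riemannian manifold of dimension $n\ge4$ such that
\[
\sec>\frac{\Scal}{n(n+2)}
\]
at every point. Then $H^p(M;\R)=0$ for $1\le p\le n-1$. If $n$ is odd or $M$ is
orientable, then $M$ is a rational homology sphere.
\end{theorem}

\subsection*{Previous results}
Yau's pinching problem \cite[Problem 12]{Yau}, in the formulation of \cite{GX},
asks whether such a manifold is homeomorphic to a sphere when it is simply
connected. This is known for $n=4$ \cite{CR}, and in all dimensions under
stronger pinching \cite{GX,Li,Ge}. With Yau's constant, Ge \cite{Ge} proved
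vanishing in degrees $2$ and $n-2$. We know of two proofs in all degrees. Both
estimate the curvature term in the Bochner formula.

Li, Matinpour and Petersen \cite{LMP} restrict the curvature tensor to all
coordinate $(p+1)$-planes of a frame and add the resulting Weitzenb\"ock
operators. These are nonnegative by Hodge duality within each plane. Comparing
matrix entries in three cases, they express the sum through an auxiliary
curvature tensor that depends on the frame. They integrate this tensor over
$\mathrm O(n)$ by polarizing a quadratic curvature identity, evaluate the
Weitzenb\"ock operator of a Kulkarni--Nomizu product, and combine degrees $p$
and $n-p$ by a second use of Hodge duality. Their sequel \cite{LMP2} uses the
same frame identity.

Zhang \cite{Zhang}, working independently, starts from the four-frame inequality
of Ni and Wilking \cite{NW} and a family of estimates for two-forms. He then
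inducts on degree and dimension by averaging over hyperplanes, and pairs
complementary degrees. This gives Yau's constant when $n$ and $p$ are both even,
and a smaller constant otherwise.

\subsection*{What is new}
The new observation is that the sharp curvature estimate behind
Theorem~\ref{main} is an average of the two trivial inequalities
\[
|\iota_v\iota_u\omega|^2\le|\iota_u\omega|^2,\qquad
|\iota_v\iota_u\omega|^2\le|\iota_v\omega|^2\qquad(|u|=|v|=1),
\]
where $v$ runs over eigenvectors of the Jacobi operator of $u$, weighted by
their eigenvalues. The only computation is to find the means of three scalar
quartic polynomials in $u$. The proof treats all degrees at once. It needs no
restriction to subspaces, integration over frames, frame-dependent curvature
tensor, Hodge star, four-frame inequality or induction.

Section~\ref{sec:proof} is the complete proof. It quotes only the Hodge theorem,
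the Bochner formula and elementary topology. Section~\ref{sec:more} is not needed
for Theorem~\ref{main}. It shows that the same argument gives the stronger
statements \cite[Theorems 1.2 and 1.4, Corollary 1.3]{LMP}. The statements we
prove are known; our contribution is the proof. We do not reprove Zhang's smaller
constants or the rigidity theorems of \cite{LMP,Zhang}.

The reduction to nonnegative curvature by subtracting a constant curvature tensor
is as in \cite{Ge,LMP,Zhang}. Combining two inequalities to cancel a Ricci term
is as in \cite{LMP,Zhang}. Averaging curvature by fourth moments goes back at
least to Berger \cite{Berger}. It is also one step in \cite{LMP}, where it is
applied to the squared norm of the Jacobi operator. A related sphere integral for
symmetric tensors is in \cite[Proposition 3.1]{BM}.

\section{The proof}\label{sec:proof}

\subsection*{Notation}
Let $V$ be a Euclidean space with orthonormal basis $e_1,\dots,e_n$. An unmarked
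$\sum$ runs over all values $1,\dots,n$ of all indices. The monomials
$e^{i_1}\wedge\dots\wedge e^{i_k}$ with $i_1<\dots<i_k$ are orthonormal. Write
$\iota_v$ for contraction with $v$, and $\iota_i=\iota_{e_i}$. For $k$-forms
$\alpha,\beta$,
\begin{equation}\label{basic}
|\iota_v\alpha|\le|v|\,|\alpha|,\qquad
\sum\ip{\iota_a\alpha}{\iota_a\beta}=k\ip{\alpha}{\beta}.
\end{equation}
Both follow by expanding in monomials, with $e_1$ parallel to $v$ for the first.

Let $R$ be an algebraic curvature tensor on $V$, with the sign convention that
$R(u,v,u,v)$ is the sectional curvature for orthonormal $u,v$. Thus
$\Ric_{ij}=\sum_aR_{aiaj}$ and $\Scal=\sum\Ric_{ii}$. For a $p$-form $\omega$,
$1\le p\le n-1$, put $\omega_i=\iota_i\omega$ and
$\omega_{ij}=\iota_j\iota_i\omega=-\omega_{ji}$, which is zero if $p=1$. Set
\[
\rho=\sum\Ric_{ij}\ip{\omega_i}{\omega_j},\qquad
\sigma=\frac12\sum R_{ijkl}\ip{\omega_{ij}}{\omega_{kl}},\qquad
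Q_R(\omega)=\rho-\sigma .
\]
This is the classical curvature term of the Bochner formula. On a closed
Riemannian manifold with curvature tensor $R$, orientable or not, every class in
$H^p(M;\R)$ contains a harmonic form, and every harmonic $p$-form satisfies
\begin{equation}\label{bochner}
\int_M\bigl(|\nabla\omega|^2+Q_R(\omega)\bigr)=0 .
\end{equation}
See \cite{YB} or \cite[Chapter 9]{Petersen}.

\begin{proposition}\label{key}
If $R$ has nonnegative sectional curvature, then
\begin{equation}\label{est}
Q_R(\omega)\ge-\frac{p(n-p)}{3n}\Scal\,|\omega|^2 .
\end{equation}
\end{proposition}

\begin{proof}
Consider three quartic polynomials in $u\in V$:
\begin{align*}
F(u)&=\sum R(u,e_i,u,e_j)\,\ip{\iota_i\iota_u\omega}{\iota_j\iota_u\omega},\\
G(u)&=\Ric(u,u)\,|\iota_u\omega|^2,\\
H(u)&=|u|^2\sum R(u,e_i,u,e_j)\,\ip{\iota_i\omega}{\iota_j\omega}.
\end{align*}

\emph{Step 1: $F\le G$ and $F\le H$.}
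The sums are contractions of tensors, so they do not depend on the orthonormal
basis. Given $u$, choose a basis that diagonalizes the symmetric form
$R(u,\cdot,u,\cdot)$. Its eigenvalues $\lambda_i=R(u,e_i,u,e_i)$ are
nonnegative, and
\begin{equation}\label{diag}
F=\sum\lambda_i\,|\iota_i\iota_u\omega|^2,\qquad
G=\sum\lambda_i\,|\iota_u\omega|^2,\qquad
H=\sum\lambda_i\,|u|^2|\iota_i\omega|^2 .
\end{equation}
Since $\iota_i\iota_u=-\iota_u\iota_i$, both inequalities hold term by term, by
\eqref{basic}.

\emph{Step 2: take means.}
Return to a fixed basis, and let the coordinates $u_a$ of $u$ be independent
standard Gaussian variables. Their first four moments are $0,1,0,3$, which gives
the Isserlis--Wick formula
\[
\E[u_au_bu_cu_d]
=\delta_{ab}\delta_{cd}+\delta_{ac}\delta_{bd}+\delta_{ad}\delta_{bc}.
\]
Apply it to
\begin{align*}
F&=\sum u_au_bu_cu_d\,R_{aibj}\ip{\omega_{ci}}{\omega_{dj}},\\
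G&=\sum u_au_bu_cu_d\,\Ric_{ab}\ip{\omega_c}{\omega_d},\\
H&=\sum u_au_bu_cu_d\,\delta_{cd}\,R_{aibj}\ip{\omega_i}{\omega_j}.
\end{align*}
Listing the three pairings in order and using the identity in \eqref{basic}, we
get
\[
\E F=(p-1)\rho+2\sigma+\tau,\qquad
\E G=p\Scal|\omega|^2+\rho+\rho,\qquad
\E H=n\rho+\rho+\rho,
\]
where $\tau=\sum R_{aibj}\ip{\omega_{bi}}{\omega_{aj}}$. Since $\omega_{bi}$ is
skew in $b,i$, the first Bianchi identity gives
\begin{equation}\label{bianchi}
\tau=\frac12\sum(R_{aibj}-R_{abij})\ip{\omega_{bi}}{\omega_{aj}}
=\frac12\sum R_{ajbi}\ip{\omega_{bi}}{\omega_{aj}}=\sigma .
\end{equation}
Hence $\E F=(p+2)\rho-3Q_R(\omega)$. The inequalities $\E F\le\E G$ and
$\E F\le\E H$ now read
\begin{equation}\label{two}
3Q_R(\omega)\ge p\rho-p\Scal|\omega|^2,\qquad
3Q_R(\omega)\ge-(n-p)\rho .
\end{equation}
Adding $n-p$ times the first to $p$ times the second gives \eqref{est}.
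\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $I_{ijkl}=\delta_{ik}\delta_{jl}-\delta_{il}\delta_{jk}$ be the tensor of
constant curvature one. By \eqref{basic},
\[
Q_I(\omega)=(n-1)p|\omega|^2-p(p-1)|\omega|^2=p(n-p)|\omega|^2 .
\]
At a point of $M$, let $\kappa$ be the least sectional curvature. Then
$R-\kappa I$ has nonnegative sectional curvature, and its scalar curvature is
$\Scal-n(n-1)\kappa$. Apply Proposition~\ref{key} to it and add
$\kappa Q_I(\omega)$ to both sides:
\begin{equation}\label{final}
Q_R(\omega)\ge\frac{p(n-p)}{3n}\bigl(n(n+2)\kappa-\Scal\bigr)|\omega|^2 .
\end{equation}
By hypothesis the coefficient of $|\omega|^2$ is positive everywhere. So
\eqref{bochner} forces every harmonic $p$-form to vanish, and $H^p(M;\R)=0$ for
$1\le p\le n-1$.

If $M$ is orientable, then $b_n=1$. If $n$ is odd, then $0=\chi(M)=1-b_n$, so
again $b_n=1$. Rational and real Betti numbers agree, so in both cases $M$ is a
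rational homology sphere.
\end{proof}

\section{Complements}\label{sec:more}

\subsection*{Intermediate Ricci curvature}
For $1\le m\le n-1$, let $\kappa_m$ be the minimum of
$\frac1m\sum_{i=1}^mR(u,v_i,u,v_i)$ over orthonormal $u,v_1,\dots,v_m$. In the
notation of \cite{LMP}, $\kappa_m=\Ric_m(R)/m$. Averaging over subsets shows that
$\kappa_1\le\kappa_2\le\dots\le\kappa_{n-1}$.

\begin{theorem}\label{inter}
Suppose that $m\le p\le n-m$ or that $p\in\{1,n-1\}$. Then every algebraic
curvature tensor satisfies \eqref{final} with $\kappa=\kappa_m$. Consequently, on
a closed connected manifold with $\kappa_m\ge\Scal/(n(n+2))$ everywhere, every
harmonic $p$-form is parallel. If the inequality is strict at some point, then
$b_p=0$.
\end{theorem}

\begin{proof}
After subtracting $\kappa_mI$ as above, it suffices to prove \eqref{est} when
$\kappa_m\ge0$.

Let $m\le p\le n-m$. Only Step~1 used the sign of the curvature, and by
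homogeneity we may assume there that $|u|=1$. Choose the eigenbasis with $e_n=u$,
so that $\lambda_n=0$. Expand $\omega=\sum_Ac_Ae^A$ in monomials, where $A$ runs
over the $p$-element subsets of $\{1,\dots,n\}$. Then \eqref{diag} gives
\[
G-F=\sum_{A\ni n}c_A^2\sum_{i\notin A}\lambda_i,\qquad
H-F=\sum_{A\not\ni n}c_A^2\sum_{i\in A}\lambda_i .
\]
The inner sums involve only indices $i<n$, so they are at least
$(n-p)\kappa_{n-p}\ge0$ and $p\kappa_p\ge0$, respectively. Thus Step~1 still
holds, and \eqref{est} follows.

If $p=1$ or $p=n-1$, a unit $p$-form equals $e^1$ or $e^2\wedge\dots\wedge e^n$
in a suitable basis. In both cases the definition gives $Q_R(\omega)=\Ric_{11}$.
Since $\kappa_{n-1}\ge0$, both $\Ric_{11}$ and $\Scal$ are nonnegative, and
\eqref{est} is immediate.

On the manifold, \eqref{bochner} and \eqref{final} give $\nabla\omega=0$ and
$Q_R(\omega)=0$ for harmonic $\omega$. At a point of strict inequality
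\eqref{final} forces $\omega=0$, and then the parallel form $\omega$ vanishes
everywhere.
\end{proof}

The statement about manifolds contains \cite[Theorem 1.2]{LMP} and, for $m=2$,
\cite[Corollary 1.3]{LMP}. The cases $m=p\le n/2$ and $m=2$ of the algebraic
statement give the two parts of \cite[Theorem 1.4]{LMP}. The two inequalities
\eqref{two} are those that \cite[(4.2), (4.3)]{LMP} obtains from the frame
identity and its Hodge dual.

\subsection*{Why nothing is lost}
On complex projective space with $1\le\sec\le4$ and complex structure $J$, we
have $(R-I)(u,v,u,v)=3\ip{Ju}{v}^2$. So for the tensor $R-I$ and a unit vector
$u$, only the eigenvector $Ju$ contributes to \eqref{diag}. A power of the
K\"ahler form can be written
$\omega=u^\flat\wedge(Ju)^\flat\wedge\alpha+\beta$, where $\alpha,\beta$ are
forms on $\{u,Ju\}^\perp$. Hence
\[
|\iota_{Ju}\iota_u\omega|=|\iota_u\omega|=|\iota_{Ju}\omega|=|\alpha| .
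\]
Thus $F=G=H$ identically, and \eqref{est} is an equality. This is why the trivial
inequalities of Step~1 produce exactly Yau's constant.

\subsection*{Signs in the Bochner formula}
For comparison with other conventions, the Weitzenb\"ock formula is often written
\[
dd^*+d^*d=\nabla^*\nabla-\sum e^i\wedge\iota_j\,R(e_i,e_j),
\]
where $R(e_i,e_j)$ acts on forms as $\sum_{k,l}R_{ijkl}\,e^k\wedge\iota_l$. Apply
the curvature term to $\omega$, pair with $\omega$, and use
$\iota_j(e^k\wedge\alpha)=\delta_{jk}\alpha-e^k\wedge\iota_j\alpha$. The result is
\[
\rho+\sum R_{ijkl}\ip{\omega_{lj}}{\omega_{ik}}=\rho-\tau,
\]
which equals $Q_R(\omega)$ by \eqref{bianchi}, in agreement with \eqref{bochner}.

\end{document}
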